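\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\arabic*)},ref=\textup{(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Gfix}{G^{\mathrm{fix}}}
\newcommand{\Gmod}{G_\alpha^{\mathrm{mod}}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\avg}{avg}

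\title{A Short Proof of the Three-Term Formula for Weighted $L^2$ Hessian
Estimates under Diffusion Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long and Zhao proved that the best short-time constant in the $L^2$ Hessian
estimate for a backward parabolic equation, weighted by the marginals of a
diffusion, is the largest of three model constants. We give a short proof
under the same hypotheses. These allow singular initial laws with unbounded
support, bounded Borel drift, square-root Dini continuity in time and infinite
constants. The main step is a two-sided bound for the growth in time of the
marginal density. It follows from Jensen's inequality for a discretized bridge
and one application of the maximum principle, and it replaces sharp heat kernel
bounds, the analysis of action minimizers and bridge concentration. Near time
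zero, subtraction of a local average replaces smoothing and commutator
estimates. The only non-elementary inputs are classical: the Gaussian, Harnack
and H\"older estimates, stability of diffusions under mollification, and
Widder's representation theorems.
\end{abstract}

\noindent\textbf{Keywords:} weighted Hessian estimates; diffusion marginals;
diffusion bridges; Harnack inequality.

\noindent\textbf{2020 Mathematics Subject Classification:} Primary 35B45, 35K10;
Secondary 35K08, 60J60.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Problem and motivation}

Let $I=(0,T)$, and let $\rho(t,\cdot)$ be the density at time $t$ of the
diffusion
\begin{equation}
\dd X_t=b(t,X_t)\,\dd t+a(t,X_t)^{1/2}\,\dd W_t,\qquad \Law(X_0)=\mu_0,
\label{eq:sde}
\end{equation}
in $\R^d$. Numerical methods that sample the paths of $X$ measure their errors
in $L^2(\rho)$. For equations that are nonlinear in the Hessian, their analysis
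calls for Hessian estimates in that space \cite{JOPZ,ZL}. Given matrix fields
$A,q$ and an exponent $\alpha\ge0$, put
\[
P_Au=-u_t-A:D^2u,\qquad \Hs_qu=q^{1/2}D^2u\,q^{1/2},\qquad
\|f\|_J^2=\int_J\int_{\R^d}|f|^2\,t^\alpha\rho\,\dd x\,\dd t .
\]
The \emph{limiting gain} $G_\alpha(I)$ is the infimum of the numbers $K$ such
that $\|\Hs_qu\|_J\le K\|P_Au\|_J$ on all sufficiently short intervals
$J\subseteq I$, for all $u$ vanishing at the right endpoint of $J$.

The main theorem of Long and Zhao \cite[Theorem~2.15]{LZ} is the identity
\[
G_\alpha(I)=\max\{G_\alpha^{\mathrm{init}},G^{\mathrm{flat}},G^{\mathrm{phase}}\}.
\]
The three terms are gains of constant-coefficient problems whose weights are
blow-up limits of $\rho$. Such a limit is a heat flow started from a tangent
measure of $\mu_0$, a constant, or a mixture of exponentials. We restate the
identity as Theorem~\ref{thm:main} and prove it without using any result of
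\cite{LZ}. The other results of that paper, on solvability, explicit constants
and nonlinear equations, are not treated here.

\subsection{The simplified argument}

The phase term is defined by blowing up at an explicit length $\ell(t,x)$.
The main difficulty is to show that $\rho$ varies on exactly this length, even
far in its tails, where Gaussian bounds determine $\log\rho$ only up to a
constant factor. In \cite[Section~6]{LZ} this takes a long chain of estimates.
It includes speed and endpoint bounds for action minimizers, sharp kernel bounds
based on \cite{NS}, Gaussian comparison in long tubes, iterated concentration
of bridges, a logarithmic gradient bound and concentration of posterior laws.

We use none of these. Condition on $X_t=x$, sample the path at finitely many
times, and call the \emph{energy} of a step the mean of the normalized negative
logarithm of its transition density. Moving one sampling time does not change
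$\rho(t,x)$. By Jensen's inequality, this forces adjacent steps to have nearly
the same energy per unit time. The last step therefore has energy per unit time
comparable to the average over $[0,t]$, and crude Gaussian bounds suffice to
estimate that average. Moving the final time then gives
\begin{equation}
\frac{ch}{\ell^2}-C\le\log\frac{\rho(t+h,x)}{\rho(t,x)}\le\frac{Ch}{\ell^2}+C
\qquad\text{for } h/t \text{ small}.
\label{eq:intro-growth}
\end{equation}
The one fact needed beyond the Gaussian bounds is the effect on a kernel of
stretching its time interval. The maximum principle supplies it
(Lemma~\ref{lem:stretch}).

The rest of the proof also becomes shorter.
\begin{enumerate}
\item Widder's theorem identifies the blow-up limits, and
\eqref{eq:intro-growth} confines their slopes to an annulus. No approximating
mixtures have to be constructed.
\item Cutoff errors are controlled by a one-dimensional Hardy inequality in
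time, which follows from \eqref{eq:intro-growth}. Neither a spatial Hardy
inequality nor an It\^o energy estimate is needed. One family of cutoffs
serves in all regimes.
\item Near $t=0$ we cut the time interval at layers carrying little of the
norm, and subtract a local average of $u$ before cutting. This replaces the
Hessian smoothing and commutator estimates of \cite[Appendix~A]{LZ}, together
with the $W^{1,2}_p$ theory behind them.
\end{enumerate}

\subsection{Related literature}

To our knowledge, the proof in \cite{LZ} is the only earlier one. The
statement, the models, the scale $\ell$ and the plan of localizing and comparing
with models are due to Long and Zhao. We also keep their arguments for the lower
bound (Lemma~\ref{lem:recovery}) and for exponential weights
(Lemma~\ref{lem:whole-line}), which are already short. The iteration over nested
balls in Lemma~\ref{lem:macro} adapts one that they apply to a posterior law.

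Our comparison of adjacent steps is an averaged form of the reparametrization
argument for action minimizers of Norris and Stroock \cite{NS}, which is
extended to square-root Dini moduli in \cite{LZ}. In smooth time-independent
settings, an exact conservation of energy along Schr\"odinger bridges is known
\cite{Conforti,CT}. Lemma~\ref{lem:stretch} combines the logarithmic
transformation \cite{Fleming} with doubling of variables \cite{CIL}, and is
similar in spirit to Wang's Harnack inequality with a power \cite{Wang}.
The choice of layers is De Giorgi's averaging device \cite{DeGiorgi}.
Continuous partitions of unity with a slowly varying radius are familiar from
semiclassical analysis \cite{SS}.

Section~\ref{sec:models} states the theorem and the density estimates.
Section~\ref{sec:comparison} deduces the theorem from these estimates, and
Section~\ref{sec:density} proves them. Section~\ref{sec:open} records two
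questions. Appendix~\ref{app:whole-line} contains the computations for
exponential weights.

\section{Local models and the three-term formula}
\label{sec:models}

Matrices carry the Frobenius norm and the semidefinite order $\preceq$. We write
$\langle x\rangle=(1+|x|^2)^{1/2}$, $|\zeta|_a^2=\zeta\tp a\zeta$ and
$B_R=B(0,R)$. The centered Gaussian density with covariance $\Sigma$ is
$\gamma_\Sigma$. Constants $c,C>0$, including those implicit in $O$ and
$\asymp$, may depend on $d,T,\alpha$, the coefficients and $\mu_0$. Any further
dependence is indicated.

\subsection{Weighted spaces and gains}

Assumptions~\ref{ass:coeff} and~\ref{ass:law} are those of \cite{LZ}, and they
are in force throughout.

\begin{assumption}[Coefficients]\label{ass:coeff}
On $[0,T]\times\R^d$, the fields $a,A,q$ are symmetric, bounded and uniformly
positive definite, $A$ and $q$ are uniformly continuous, and $b$ is bounded and
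Borel. For a constant $L_a$ and a nondecreasing modulus $\omega_a$,
\[
|a(t,x)-a(s,y)|\le L_a|x-y|+\omega_a(|t-s|),\qquad
\int_0^1\frac{\sqrt{\omega_a(h)}}{h}\,\dd h<\infty .
\]
\end{assumption}

Let $J=(T_1,T_2)$ be bounded and let $w$ be positive and continuous on
$(T_1,T_2]\times\R^d$. Write $\|\cdot\|_{J;w}$ for the norm of
$L^2(J\times\R^d,w\,\dd t\,\dd x)$. The gain $\Gfix(J;w,A,q)\in[0,\infty]$ is
the infimum of the numbers $K\ge0$ such that
\begin{equation}
\|\Hs_qu\|_{J;w}\le K\|P_Au\|_{J;w}
\label{eq:gain}
\end{equation}
whenever $u,u_t,Du,D^2u$ have finite norm and $u$ has zero trace at $T_2$.
Nothing is prescribed at $T_1$. For the weight $\varpi=t^\alpha\rho$ and the
given $A,q$ we write $\|\cdot\|_J$ and $\Gfix(J)$. Thus
\[
G_\alpha(I)=\lim_{h\downarrow0}\ \sup\{\Gfix(J):J\subseteq I,\ |J|\le h\}.
\]

Let $\Dc(J)$ consist of the functions in $H^1(J;L^2(\R^d))\cap L^2(J;H^2(\R^d))$
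with bounded support and zero trace at $T_2$. Then
\begin{equation}
\Gfix(J;w,A,q)\le K\quad\text{if \eqref{eq:gain} holds on each
$J'=(s,T_2)$, $s\in J$, for all $u\in\Dc(J')$.}
\label{eq:core}
\end{equation}
To see this, multiply $u$ by a spatial cutoff $\chi(x/R)$, let $R\to\infty$,
and then let $s\downarrow T_1$.

Errors will be measured by $N_J(u)=(\|u_t\|_J^2+\|D^2u\|_J^2)^{1/2}$. Since
$N_J(u)\le C(\|P_Au\|_J+\|\Hs_qu\|_J)$, for small $\varepsilon$ we have
\begin{equation}
\|\Hs_qu\|_J\le K\|P_Au\|_J+\varepsilon N_J(u)
\quad\Longrightarrow\quad
\|\Hs_qu\|_J\le\frac{K+C\varepsilon}{1-C\varepsilon}\,\|P_Au\|_J .
\label{eq:absorb}
\end{equation}

\subsection{Classical estimates}
\label{subsec:classical}

Put $a(t,\cdot)=a(T,\cdot)$ and $b(t,\cdot)=0$ for $t>T$, and run
\eqref{eq:sde} up to time $4T$. Let $p(s,y;t,x)$ be its transition density, so
that $\rho(t,x)=\int p(0,y;t,x)\,\mu_0(\dd y)$. We use the following facts on
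$[0,4T]$.
\begin{enumerate}[label=\textup{(K\arabic*)},ref=\textup{(K\arabic*)}]
\item\label{K1} The kernel is continuous in $(t,x)$ and satisfies the
Chapman--Kolmogorov identity. There is $C_0\ge1$ such that, with $h=t-s>0$,
\[
C_0^{-1}h^{-d/2}\ee^{-C_0|x-y|^2/h}\le p(s,y;t,x)
\le C_0h^{-d/2}\ee^{-|x-y|^2/(C_0h)} .
\]
\item\label{K2} For $0<t<s$,
$\ \rho(t,x)\le\rho(s,y)\exp\bigl\{C\bigl(|x-y|^2/(s-t)+s/t\bigr)\bigr\}$.
\item\label{K3} There is $\beta\in(0,1)$ such that, for $4r^2<t$ and
$0<\varepsilon\le1$, the oscillation of $\rho$ on
$(t-\varepsilon^2r^2,t]\times B(x,\varepsilon r)$ is at most
$C\varepsilon^\beta$ times its supremum on $(t-4r^2,t]\times B(x,2r)$.
\item\label{K4} If $a,b$ are mollified in $(t,x)$, after constant extension in
time, the corresponding kernels converge pointwise to $p$.
\end{enumerate}
Indeed, the forward equation is
$\rho_t=\dv\bigl(\tfrac12aD\rho+(\tfrac12\dv a-b)\rho\bigr)$, and its
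lower-order coefficient is bounded. For the mollified coefficients,
\ref{K1}--\ref{K3} are therefore the Gaussian, Harnack and H\"older estimates of
\cite{AS,Aronson}. They hold with common constants for every initial time and
law. The mollified diffusions started at $(s,y)$ converge in law to the given
one \cite[Section~11.3]{SV}. By equicontinuity their densities converge locally
uniformly in $(t,x)$. This gives \ref{K4} and carries \ref{K1}--\ref{K3} to the
limit.

For a constant matrix $a_*\succ0$ and a finite measure $\lambda\ge0$, set
\[
W_{\lambda,a_*}(s,z)=\int_{\R^d}\exp\bigl(2s|\zeta|_{a_*}^2-2\zeta\cdot z\bigr)
\,\lambda(\dd\zeta).
\]
Let $W\ge0$ solve $W_s=\tfrac12a_*:D^2W$. After a linear change of variables,
Widder's theorems read as follows.
\begin{enumerate}[label=\textup{(W\arabic*)},ref=\textup{(W\arabic*)}]
\item\label{W1} If $W$ is defined on $(0,\infty)\times\R^d$, then
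$W(s,z)\,\dd z$ converges vaguely to a Radon measure $\theta$ as
$s\downarrow0$, and $W(s,\cdot)=\gamma_{sa_*}*\theta$ \cite{Widder44,Aronson}.
\item\label{W2} If $W$ is defined on $\R\times\R^d$, then $W=W_{\lambda,a_*}$
for a finite measure $\lambda\ge0$ \cite{Widder63}, \cite[Theorem~1.1]{LinZhang}.
\end{enumerate}
The references state \ref{W2} on a half-line $s<s_0$. The measure is the same
for all $s_0>0$, because $W(0,\cdot)$ determines its Laplace transform.

\subsection{Initial law and localization scale}

\begin{assumption}[Initial law]\label{ass:law}
The probability law $\mu_0$ equals $\ee^{-V}\nu$, where $\nu$ is a Radon measure
with support $S$ and $V\in C^1(\R^d)$. For all $y\in S$, $r>0$, $x\in\R^d$ and
$f\in C_c^\infty(\R^d)$,
\begin{gather}
\nu(B(y,2r))\le K_{\mathrm{dbl}}\,\nu(B(y,r)),\qquad
|DV(x)|\le K_{\mathrm{pot}}\langle x\rangle,
\label{eq:doubling}\\
\int\langle x\rangle^2f^2\,\dd\mu_0
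\le K_{\mathrm{coer}}\int\bigl(|Df|^2+f^2\bigr)\,\dd\mu_0 .
\label{eq:coercive}
\end{gather}
\end{assumption}

As in \cite{LZ}, the center of the weight $\langle\cdot\rangle$ has been
translated to the origin. The \emph{localization scale} and the \emph{depth} are
\begin{equation}
\frac1{\ell(t,x)}=\frac1{\sqrt t}
 +\min_{y\in S}\Bigl\{\frac{|x-y|}{t}+\langle y\rangle\Bigr\},\qquad
M(t,x)=\frac{t}{\ell(t,x)^2}\ge1 .
\label{eq:scale}
\end{equation}
Directly from the definition,
\begin{equation}
\Bigl|\frac1{\ell(t,x)}-\frac1{\ell(t,x')}\Bigr|\le\frac{|x-x'|}{t},\qquad
\frac ts\,\ell(s,x)\le\ell(t,x)\le\ell(s,x)\quad(t\le s),
\label{eq:scale-var}
\end{equation}
and every minimizer $y$ in \eqref{eq:scale} satisfies
\begin{equation}
|x-y|^2\le tM(t,x),\qquad t\langle y\rangle^2\le M(t,x).
\label{eq:minimizer}
\end{equation}
The following proposition is the main step. It is proved in
Subsection~\ref{subsec:bridge}.

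\begin{proposition}[Growth of the density]\label{prop:growth}
There are an integer $n_0\ge4$ and constants $c,C>0$ with the following
property. If $0<t\le2T$, $x\in\R^d$, $0<h\le t/n_0$ and $\ell=\ell(t,x)$, then
\begin{align}
\log\frac{\rho(t+h,x)}{\rho(t,x)}&\ge\frac{ch}{\ell^2}-C,
\label{eq:forward}\\
\log\frac{\rho(t',x')}{\rho(t,x)}&\ge-\frac{Ch}{\ell^2}-C
\qquad\text{whenever }|t'-t|\le h/2,\ |x'-x|^2\le h .
\label{eq:nearby}
\end{align}
\end{proposition}

\subsection{Initial, flat and phase models}

Consider sequences
\begin{equation}
y_j\in S,\qquad 0<r_j\to0,\qquad \sup_jr_j\langle y_j\rangle<\infty,
\label{eq:initial-seq}
\end{equation}
and put $m_j=\mu_0(B(y_j,r_j))$ and $\theta_j(E)=\mu_0(y_j+r_jE)/m_j$. We call
$\mathbf T=(\theta,a_*,A_*,q_*)$ an \emph{initial tuple}, and $(y_j,r_j)$ a
defining sequence for it, if $\theta_j\to\theta$ vaguely and
$(a,A,q)(0,y_j)\to(a_*,A_*,q_*)$. Its weight is
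$W_{\mathbf T}(s,\cdot)=\gamma_{sa_*}*\theta$.

\begin{proposition}\label{prop:initial}
Every sequence \eqref{eq:initial-seq} has a subsequence defining an initial
tuple. For every initial tuple, $W_{\mathbf T}$ is finite and positive, and along
every defining sequence
\[
r_j^d\,m_j^{-1}\rho(r_j^2s,y_j+r_jz)\longrightarrow W_{\mathbf T}(s,z)
\quad\text{locally uniformly on }(0,\infty)\times\R^d .
\]
\end{proposition}

Next consider sequences
\begin{equation}
(t_j,x_j)\in(0,T]\times\R^d,\qquad r_j=\ell(t_j,x_j),\qquad
M(t_j,x_j)\to\infty .
\label{eq:phase-seq}
\end{equation}
Let $\lambda$ be a probability measure with compact support in
$\R^d\setminus\{0\}$. We call $(\lambda,a_*,A_*,q_*)$ a \emph{phase tuple}, with
defining sequence \eqref{eq:phase-seq}, if $(a,A,q)(t_j,x_j)\to(a_*,A_*,q_*)$ and
\[
\frac{\rho(t_j+r_j^2s,x_j+r_jz)}{\rho(t_j,x_j)}\longrightarrow
W_{\lambda,a_*}(s,z)
\]
uniformly for bounded $(s,z)$ with $0<t_j+r_j^2s\le T$.

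\begin{proposition}\label{prop:phase}
Every sequence \eqref{eq:phase-seq} has a subsequence defining a phase tuple.
\end{proposition}

Both propositions are proved in Subsection~\ref{subsec:limits}. The next lemma,
proved in Appendix~\ref{app:whole-line}, describes the exponential weights.
The choice $\lambda=\delta_0$ gives the flat weight $1$.

\begin{lemma}\label{lem:whole-line}
Let $a_*,A_*,q_*\succ0$ be constant, and let $\lambda$ be a probability measure
for which $W=W_{\lambda,a_*}$ is finite everywhere.
\begin{enumerate}
\item\label{item:translate} For $\zeta\in\supp\lambda$, locally uniformly on
$\R\times\R^d$,
\[
\frac{W(s-R,z-2Ra_*\zeta)}{W(-R,-2Ra_*\zeta)}\longrightarrow
W_{\delta_\zeta,a_*}(s,z)\qquad\text{as }R\to\infty .
\]
\item\label{item:symbol} For $0<K<\infty$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $q_*\preceq KA_*$, and $\zeta\tp q_*\zeta\le K\zeta\tp(a_*-A_*)\zeta$ for
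all $\zeta\in\supp\lambda$;
\item $\|\Hs_{q_*}v\|_{J;W}\le K\|P_{A_*}v\|_{J;W}$ for all bounded intervals
$J$ and all $v\in\Dc(J)$;
\item this inequality holds for all $J=(-L,0)$, $L>0$, and all
$v\in C_c^\infty(J\times\R^d)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

The three contributions are
\begin{align*}
G_\alpha^{\mathrm{init}}&=\sup_{\text{initial tuples}}\
 \sup_{0\le s_1<s_2<\infty}
 \Gfix\bigl((s_1,s_2);s^\alpha W_{\mathbf T},A_*,q_*\bigr),\\
G^{\mathrm{flat}}&=\sup_{I\times\R^d}\lambda_{\max}\bigl(A^{-1/2}qA^{-1/2}\bigr),\\
G^{\mathrm{phase}}&=\sup_{\text{phase tuples}}\ \sup_{\zeta\in\supp\lambda}
 \frac{\zeta\tp q_*\zeta}{\zeta\tp(a_*-A_*)\zeta}.
\end{align*}
The last quotient is read as $+\infty$ when its denominator is not positive.

\begin{theorem}[Three-term formula of Long and Zhao]\label{thm:main}
Under Assumptions~\ref{ass:coeff} and~\ref{ass:law}, for every $\alpha\ge0$,
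\[
G_\alpha(I)=\Gmod:=\max\{G_\alpha^{\mathrm{init}},G^{\mathrm{flat}},
G^{\mathrm{phase}}\}\qquad\text{in }[0,\infty].
\]
\end{theorem}

\section{Model comparison and localization}
\label{sec:comparison}

\subsection{Rescaling and the lower bound}

Given centers $(t_j,x_j)$ and scales $r_j\to0$, write
$f^j(s,z)=f(t_j+r_j^2s,x_j+r_jz)$. In each of the following cases there are
constants $c_j>0$ such that $c_j\varpi^j\to\varpi_*$ and
$(A^j,q^j)\to(A_*,q_*)$, locally uniformly on a half-space $\Omega$.
\begin{description}
\item[Initial.] The centers are $(0,y_j)$, where $(y_j,r_j)$ defines
$\mathbf T$. By Proposition~\ref{prop:initial}, we may take
$\varpi_*=s^\alpha W_{\mathbf T}$ and $\Omega=\{s>0\}$.
\item[Flat.] The centers converge in $(0,T]\times\R^d$. Since $\varpi$ is
continuous and positive, we may take $\varpi_*=1$ and $\Omega=\{s\le0\}$.
\item[Phase.] The sequence defines a phase tuple. Since $r_j^2/t_j\to0$, we may
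take $\varpi_*=W_{\lambda,a_*}$ and $\Omega=\{s\le0\}$.
\end{description}
Fix a compact cylinder $Q=[s_1,s_2]\times\overline B_R\subset\Omega$. Let
$\widetilde J\subseteq(s_1,s_2)$, and let $v\in\Dc(\widetilde J)$ be supported
in $Q$. For large $j$, the interval $J=t_j+r_j^2\widetilde J$ lies in $I$.
Define $u\in\Dc(J)$ by $u^j=c_j^{1/2}r_j^{1-d/2}v$. A change of variables gives
$\|\Hs_qu\|_J=\|\Hs_{q^j}v\|_{\widetilde J;c_j\varpi^j}$, and likewise for
$P_Au$, $u_t$ and $D^2u$. As $\varpi_*$ is bounded below on $Q$,
\begin{equation}
\bigl|\|\Hs_qu\|_J-\|\Hs_{q_*}v\|_{\widetilde J;\varpi_*}\bigr|
+\bigl|\|P_Au\|_J-\|P_{A_*}v\|_{\widetilde J;\varpi_*}\bigr|
\le\varepsilon_jN_J(u),
\label{eq:transfer}
\end{equation}
where $\varepsilon_j\to0$ does not depend on $\widetilde J$ or $v$.

\begin{lemma}\label{lem:recovery}
We have $\Gmod\le G_\alpha(I)$.
\end{lemma}

\begin{proof}
Let $G_\alpha(I)<K<\infty$. For fixed $\widetilde J$ and $v$ in
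\eqref{eq:transfer}, the length of $J$ tends to zero and $N_J(u)$ stays bounded.
Hence, in all three cases,
\[
\|\Hs_{q_*}v\|_{\widetilde J;\varpi_*}\le K\|P_{A_*}v\|_{\widetilde J;\varpi_*}.
\]
In the initial case, \eqref{eq:core} gives $G_\alpha^{\mathrm{init}}\le K$.
In the flat case with a fixed center, and in the phase case, the implication
(c)$\Rightarrow$(a) of Lemma~\ref{lem:whole-line} gives $G^{\mathrm{flat}}\le K$
and $G^{\mathrm{phase}}\le K$.
\end{proof}

\subsection{Upper bounds on short windows}

For $0<\vartheta<1$, a \emph{$\vartheta$-window} is an interval
$(T_1,T_2)\subseteq I$ with $T_1\ge\vartheta T_2$. We begin with functions
supported at the localization scale.

\begin{lemma}\label{lem:cylinder}
Let $\Gmod<K<\infty$, $0<\vartheta<1$ and $B\ge1$. There is $\delta>0$ with the
following property. If $J=(\sigma,t)$ is a $\vartheta$-window, $x\in\R^d$ and
\[
|J|^{1/2}\le R\le\min\{\delta,B\ell(t,x)\},
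\]
then $\|\Hs_qu\|_J\le K\|P_Au\|_J$ for all $u\in\Dc(J)$ vanishing outside
$J\times B(x,R)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $J_j=(\sigma_j,t_j)$, $x_j$, $R_j$, $u_j$
with $R_j\to0$. Put $M_j=M(t_j,x_j)$ and let $y_j$ be a minimizer in
\eqref{eq:scale}. Along a subsequence, one of three cases occurs.
\begin{enumerate}
\item $M_j\to\infty$. Rescale about $(t_j,x_j)$ by $r_j=\ell(t_j,x_j)$.
Proposition~\ref{prop:phase} puts us in the phase case. The rescaled cylinders
lie in $[-B^2,0]\times\overline B_B$.
\item $M_j$ is bounded and $t_j\to0$. Rescale about $(0,y_j)$ by
$r_j=\sqrt{t_j}$. By \eqref{eq:minimizer} and Proposition~\ref{prop:initial}, we
are in the initial case. On the rescaled cylinders, $\vartheta\le s\le1$ and
$|z|\le B+\sup_j\sqrt{M_j}$.
\item $M_j$ is bounded and $t_j\to t_*>0$. By \eqref{eq:minimizer}, the points
$x_j$ are bounded, so we may assume that they converge. Rescaling about
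$(t_j,x_j)$ by $r_j=R_j$ puts us in the flat case. The rescaled cylinders lie in
$[-1,0]\times\overline B_1$.
\end{enumerate}
In each case the model inequality holds on the rescaled intervals with constant
$\Gmod$. In case (2) this is the definition of $G_\alpha^{\mathrm{init}}$.
In cases (1) and (3) it is the implication (a)$\Rightarrow$(b) of
Lemma~\ref{lem:whole-line}, since $q\preceq G^{\mathrm{flat}}A$ passes to limits.
Now \eqref{eq:transfer} gives
\[
\|\Hs_qu_j\|_{J_j}\le\Gmod\|P_Au_j\|_{J_j}+o(1)N_{J_j}(u_j).
\]
By \eqref{eq:absorb}, this contradicts the choice of $u_j$.
\end{proof}

For a $\vartheta$-window $J=(T_1,T_2)$, set
$r(x)=\min\{|J|^{1/2},\ell(T_2,x)\}$. By \eqref{eq:scale-var},
\begin{equation}
r^2\le T_2,\qquad
\Bigl|\frac1{r(x)}-\frac1{r(y)}\Bigr|\le\frac{|x-y|}{T_2},\qquad
\ell(t,x)\ge\vartheta r(x)\quad(t\in\overline J).
\label{eq:r}
\end{equation}
The first two inequalities show that $r$ is $1$-Lipschitz.

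\begin{lemma}\label{lem:hardy}
For every $\vartheta$-window $J$ and every $u\in\Dc(J)$,
\[
\|r^{-2}u\|_J+\|r^{-1}Du\|_J\le C_\vartheta N_J(u).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\vartheta$. For $t<s$ in $J$, put
$h=\min\{s-t,t/n_0\}$, so that $h\ge\vartheta(s-t)/n_0$. Apply
\eqref{eq:forward} between $t$ and $t+h$, and \ref{K2} between $t+h$ and $s$.
Since $(s-t)/r(x)^2\le1+(s-t)/\ell(t,x)^2$, this gives
\[
\varpi(t,x)\le C\ee^{-2c(s-t)/r(x)^2}\varpi(s,x).
\]
As $u(T_2)=0$, for almost every $x$ we obtain
\[
(|u|\varpi^{1/2})(t,x)\le
C\int_t^{T_2}\ee^{-c(s-t)/r(x)^2}(|u_t|\varpi^{1/2})(s,x)\,\dd s .
\]
Young's convolution inequality in time yields $\|r^{-2}u\|_J\le C\|u_t\|_J$.

For the gradient, put $\kappa=(\vartheta/n_0)^{1/2}\le1/2$ and
$B^x=B(x,\kappa r(x))$. For $y\in B^x$ we have $r(y)\asymp r(x)$. We also have
$\varpi(t,y)\asymp\varpi(t,x)$ for $t\in J$: apply \eqref{eq:nearby} at $x$ and
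at $y$ with $h=\kappa^2r(x)^2\le t/n_0$, and use \eqref{eq:r}. The usual
interpolation inequality on a ball therefore gives, at almost every time,
\[
\int_{B^x}r^{-2}|Du|^2\varpi\,\dd y
\le C\int_{B^x}\bigl(|D^2u|^2+r^{-4}u^2\bigr)\varpi\,\dd y .
\]
Integrate against $r(x)^{-d}\,\dd x\,\dd t$. Since $r$ is $1$-Lipschitz,
$\int\mathbf 1_{B^x}(y)\,r(x)^{-d}\,\dd x\asymp1$ for all $y$, and the gradient
bound follows.
\end{proof}

\begin{proposition}\label{prop:window}
Let $\Gmod<K<\infty$ and $0<\vartheta<1$. There is $h>0$ such that
$\|\Hs_qu\|_J\le K\|P_Au\|_J$ for every $\vartheta$-window $J$ with $|J|\le h$
and every $u\in\Dc(J)$.
\end{proposition}

\begin{proof}
Fix $K'\in(\Gmod,K)$ and $L\ge4$. Define the slowly varying radius
\[
R(x)=\sup_{y\in\R^d}\bigl\{Lr(y)-|x-y|/L\bigr\}.
\]
It is $L^{-1}$-Lipschitz. Only points with $|x-y|\le L^2r(y)$ matter in the
supremum, and for them \eqref{eq:r} gives $r(y)\le(1+L^2)r(x)$. Thus
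\begin{equation}
Lr\le R\le2L^3r .
\label{eq:R}
\end{equation}
Fix $\chi\in C_c^\infty((-1,1)\times B_1)$ with $\int\chi^2=1$. For
$Z=(t_0,x_0)\in\R\times\R^d$, put
\[
\chi_Z(t,x)=\chi\Bigl(\frac{t-t_0}{R(x_0)^2},\frac{x-x_0}{R(x_0)}\Bigr),\qquad
\dd m(Z)=\frac{\dd t_0\,\dd x_0}{R(x_0)^{d+2}},
\]
and let $Q_Z=\{|t-t_0|<R(x_0)^2,\ |x-x_0|<R(x_0)\}$. If $|x-x_0|$ is less than
$R(x_0)$ or $R(x)$, then $|R(x_0)/R(x)-1|\le2/L$. Replacing $R(x_0)$ by $R(x)$
in the integrals below, we find for every $(t,x)$ that
\begin{equation}
\int\chi_Z(t,x)^2\,\dd m(Z)=1+O(L^{-1}),\qquad
\int\mathbf 1_{Q_Z}(t,x)\,\dd m(Z)\le C .
\label{eq:partition}
\end{equation}
For $\mathcal T\in\{\Hs_q,P_A\}$, the product rule and \eqref{eq:R} give
\[
|\mathcal T(\chi_Zu)-\chi_Z\mathcal Tu|
\le CL^{-1}\bigl(r^{-1}|Du|+r^{-2}|u|\bigr)\mathbf 1_{Q_Z}.
\]
By \eqref{eq:partition}, Lemma~\ref{lem:hardy} and the triangle inequality,
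\begin{equation}
\biggl|\Bigl(\int\|\mathcal T(\chi_Zu)\|_J^2\,\dd m(Z)\Bigr)^{1/2}
-\|\mathcal Tu\|_J\biggr|\le C_\vartheta L^{-1}N_J(u).
\label{eq:ims}
\end{equation}

Let $J_Z$ be the intersection of $J$ with the time interval of $Q_Z$. If it is
nonempty, it is a $\vartheta$-window and $\chi_Zu\in\Dc(J_Z)$. By \eqref{eq:r}
and \eqref{eq:R}, Lemma~\ref{lem:cylinder} applies with constant $K'$, radius
$2R(x_0)$ and $B=4L^3/\vartheta$, provided that $4L^3\sqrt h\le\delta$. It gives
$\|\Hs_q(\chi_Zu)\|_J\le K'\|P_A(\chi_Zu)\|_J$ for every $Z$. Square, integrate
in $Z$ and use \eqref{eq:ims}:
\[
\|\Hs_qu\|_J\le K'\|P_Au\|_J+C_\vartheta(1+K')L^{-1}N_J(u).
\]
Choose $L$ so large that \eqref{eq:absorb} gives the constant $K$, and then
choose $h$.
\end{proof}

\subsection{Intervals near time zero and proof of the formula}

\begin{lemma}\label{lem:zero}
Let $n\ge2$ be an integer and $\vartheta=4^{-n-1}$. Suppose that
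$\|\Hs_qv\|_{J'}\le K\|P_Av\|_{J'}$ for all $\vartheta$-windows $J'$ with
$|J'|\le h$ and all $v\in\Dc(J')$. Then, for every $J=(T_1,T_2)\subseteq I$ with
$T_1>0$ and $|J|\le h$, and every $u\in\Dc(J)$,
\[
\|\Hs_qu\|_J\le K\|P_Au\|_J+C(1+K)\,n^{-1/2}N_J(u).
\]
\end{lemma}

\begin{proof}
We first approximate $u$ on one layer $\Lambda=(\tau,4\tau)\subseteq J$ by a
function of $x$ alone.

\smallskip\noindent\textbf{A local average.}
Let $\avg$ denote the mean over $s\in(3\tau,4\tau)$, over
$y\in B_{\sqrt\tau}$, or over both, and set $\bar u(x)=\avg_{s,y}u(s,x+y)$.
We claim that
\begin{equation}
\|D^2\bar u\|_{(0,2\tau)}+\tau^{-1}\|u-\bar u\|_{(\tau,2\tau)}\le CN_\Lambda(u).
\label{eq:average}
\end{equation}
For $0<t<2\tau$ and $3\tau<s<4\tau$, the Chapman--Kolmogorov identity and the
lower bound in \ref{K1} give $\avg_y\varpi(t,x-y)\le C\varpi(s,x)$. By Jensen's
inequality,
\[
\int|D^2\bar u(x)|^2\varpi(t,x)\,\dd x
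\le C\avg_s\int|D^2u(s,x)|^2\varpi(s,x)\,\dd x\le C\tau^{-1}N_\Lambda(u)^2 .
\]
Integration over $0<t<2\tau$ bounds the first term in \eqref{eq:average}.

For the second term, let $\tau<t<2\tau$ and expand $u(s,x+y)$ in $y$ by Taylor's
formula. The linear term has mean zero, so for almost every $x$,
\[
|u(t,x)-\bar u(x)|^2\le C\tau\int_t^{4\tau}|u_t(s',x)|^2\,\dd s'
+C\tau^2\avg_{s,y}\int_0^1|D^2u(s,x+\eta y)|^2\,\dd\eta .
\]
In these integrals, \ref{K2} gives $\varpi(t,x)\le C\varpi(s',x)$ and
$\varpi(t,x)\le C\varpi(s,x+\eta y)$. Multiplying by $\varpi(t,x)$ and
integrating in $(t,x)$ proves \eqref{eq:average}.

\smallskip\noindent\textbf{One cut.}
Let $\max\{T_1,4^{-n}\tau\}\le\sigma<\tau$, so that $(\sigma,2\tau)\subseteq J$
is a $\vartheta$-window. Take a smooth $\chi(t)\in[0,1]$ that equals $1$ for
$t\le\tau$, vanishes near $2\tau$ and satisfies $|\chi'|\le2/\tau$. The function
$v=\chi(u-\bar u)$ belongs to $\Dc((\sigma,2\tau))$, and
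\[
P_Av=\chi P_Au+\chi A:D^2\bar u-\chi'(u-\bar u),\qquad
\Hs_qv=\Hs_qu-\Hs_q\bar u\quad\text{for }t<\tau .
\]
The hypothesis for $v$ and \eqref{eq:average} give
\begin{equation}
\|\Hs_qu\|_{(\sigma,\tau)}\le K\|P_Au\|_{(\sigma,\tau)}+C(1+K)N_\Lambda(u).
\label{eq:one-cut}
\end{equation}
No cutoff is needed at $\sigma$, because the initial trace is free.

\smallskip\noindent\textbf{Choice of the cuts.}
Put $\tau_k=4^{-k}T_2$, and consider the indices $k\ge1$ with $\tau_k>T_1$.
The layers $\Lambda_k=(\tau_k,4\tau_k)$ are disjoint subintervals of $J$.
Hence the set $\mathcal K$ of these indices in some residue class modulo $n$
satisfies
\[
\sum_{k\in\mathcal K}N_{\Lambda_k}(u)^2\le n^{-1}N_J(u)^2 .
\]
The points $\tau_k$, $k\in\mathcal K$, if there are any, cut $J$ into finitely
many intervals $(\sigma,\tau)$ with $\sigma\ge4^{-n}\tau$. On the one ending at
$T_2$, the hypothesis applies to $u$ itself. On the others we have
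\eqref{eq:one-cut}. Minkowski's inequality for the sum of squares completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:recovery}, it suffices to prove $G_\alpha(I)\le K'$ whenever
$\Gmod<K'<\infty$. Fix $K\in(\Gmod,K')$. Choose $n$ so large that the conclusion
of Lemma~\ref{lem:zero} and \eqref{eq:absorb} give the constant $K'$.
Proposition~\ref{prop:window}, with $\vartheta=4^{-n-1}$, supplies the
hypothesis of that lemma for some $h>0$. By \eqref{eq:core}, $\Gfix(J)\le K'$ for
every $J\subseteq I$ with $|J|\le h$, including intervals that start at zero.
\end{proof}

\section{Density estimates and model limits}
\label{sec:density}

It remains to prove Propositions~\ref{prop:growth}, \ref{prop:initial}
and~\ref{prop:phase}.

\subsection{Transition kernels on stretched intervals}

For $U=[s,t]\subseteq[0,4T]$ with $s<t$, define the exponent $E_U$ by
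\[
p(s,y;t,x)=C_0|U|^{-d/2}\ee^{-E_U(y,x)} .
\]
The Gaussian bounds \ref{K1} become
\begin{equation}
\frac{|x-y|^2}{C_0|U|}\le E_U(y,x)\le C\Bigl(1+\frac{|x-y|^2}{|U|}\Bigr).
\label{eq:E}
\end{equation}
For Brownian motion, $|U|E_U$ equals $|x-y|^2/2$ up to an error $O(|U|)$.
The next lemma shows that this product is nearly independent of $U$ in general.

\begin{lemma}\label{lem:stretch}
There is $C_1>0$ with the following property. Let $U,U'$ be intervals of length
at least $H/4$, contained in a common subinterval of $[0,4T]$ of length $H$. If
$0<\eta\le1$ and $\omega_a(H)\le\eta$, then
\[
E_{U'}(y,x)\le(1+C_1\eta)\frac{|U|}{|U'|}\,E_U(y,x)+C_1\eta^{-3},
\qquad x,y\in\R^d .
\]
\end{lemma}

\begin{proof}
Mollification preserves the bounds on $a,b$ in Assumption~\ref{ass:coeff}, so by
\ref{K4} we may take $a,b$ smooth. When $\eta$ is bounded below, the claim
follows from \eqref{eq:E}. We therefore assume that $\eta$ is small.

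Write $U=[s,t]$ and $U'=[s',t']$, fix $x$, and set
\[
r=\eta\sqrt H,\qquad k=|U|-r^2,\qquad k'=|U'|-8C_0^2r^2,\qquad
\kappa=(1+K_1\eta)\frac{|U|}{|U'|}.
\]
The constant $K_1$ is chosen below. For small $\eta$ we have $k,k'>0$ and
$K_1\eta\le1$, so $1/4\le\kappa\le8$. For $0\le\sigma\le1$ and $\varepsilon>0$,
put
\[
\psi(\sigma,y)=\log\bigl(r^dp(s+\sigma k,y;t,x)\bigr),\qquad
\widetilde\psi(\sigma,y')=\log\bigl(r^dp(s'+\sigma k',y';t',x)+\varepsilon\bigr).
\]
By the backward Kolmogorov equation,
\begin{equation}
-\psi_\sigma=k\bigl(\tfrac12a:D^2\psi+\tfrac12|D\psi|_a^2+b\cdot D\psi\bigr),
\label{eq:hjb}
\end{equation}
with $a,b$ evaluated at $(s+\sigma k,y)$. The function $\widetilde\psi$ solves
the same equation with $k'$ and with the values $\widetilde a,\widetilde b$ of
the coefficients at $(s'+\sigma k',y')$.

If $|y-y'|<r$, then $|a-\widetilde a|\le\omega_a(H)+L_ar\le C\eta$. Moreover,
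$k/\kappa\le|U'|(1-K_1\eta/2)$ and $k'\ge|U'|(1-C\eta^2)$. By ellipticity, we
can fix $K_1$ so that
\begin{equation}
\frac k\kappa\,a-k'\widetilde a\preceq-2\eta H I_d
\qquad\text{whenever }|y-y'|<r .
\label{eq:gap}
\end{equation}

On $\{0\le\sigma\le1,\ |y-y'|<r\}$ consider
\[
F=\kappa\psi(\sigma,y)-\widetilde\psi(\sigma,y')-\Theta(y-y')-\Gamma(1-\sigma),
\qquad \Theta(z)=-m\log\bigl(1-|z|^2/r^2\bigr),
\]
with $m,\Gamma>0$ to be chosen. By \ref{K1} and
$\widetilde\psi\ge\log\varepsilon$, the function $F$ tends uniformly to
$-\infty$ as $|y|\to\infty$ or $|y-y'|\uparrow r$. Hence it attains its maximum.

Suppose that a maximum point has $\sigma<1$. There $F_\sigma\le0$, and
maximality in $y$ and in $y'$ separately gives
\[
\kappa D\psi=D\widetilde\psi=D\Theta=:\xi,\qquad
\kappa D^2\psi\preceq D^2\Theta,\qquad -D^2\widetilde\psi\preceq D^2\Theta .
\]
With $z=y-y'$, differentiation of $\Theta$ shows that
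\[
D^2\Theta=\frac{2m+|\xi||z|}{r^2}\,I_d+\frac{\xi\otimes\xi}{m},
\qquad\text{so}\qquad
|D^2\Theta|\le C\Bigl(\frac m{r^2}+\frac{|\xi|^2}{m}\Bigr).
\]
Equations \eqref{eq:hjb} and \eqref{eq:gap} now yield
\[
\Gamma\le-\kappa\psi_\sigma+\widetilde\psi_\sigma
\le CH\Bigl(\frac m{r^2}+\frac{|\xi|^2}{m}+|\xi|\Bigr)-\eta H|\xi|^2 .
\]
Take $m=2C/\eta$, with this $C$. The right side is then at most $C'\eta^{-3}$,
whatever $\xi$ is. The choice $\Gamma=2C'\eta^{-3}$ therefore forces the maximum
to lie at $\sigma=1$.

At $\sigma=1$, the Gaussian bounds and $|y-y'|<r$ give
\[
\psi\le C-\frac{|x-y|^2}{C_0r^2},\qquad
\widetilde\psi\ge-C-\frac{|x-y'|^2}{8C_0r^2}\ge-C-\frac{|x-y|^2}{4C_0r^2}.
\]
Since $\kappa\ge1/4$ and $\Theta\ge0$, it follows that $F\le C$ everywhere. In
particular, $\kappa\psi(0,y)\le\widetilde\psi(0,y)+C\eta^{-3}$. As
$\varepsilon\downarrow0$, the values $\psi(0,y)$ and $\widetilde\psi(0,y)$ become
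$-E_U(y,x)$ and $-E_{U'}(y,x)$, up to errors $O(1+|\log\eta|)$. This proves the
lemma.
\end{proof}

\subsection{Initial mass and total displacement}

The next lemma contains everything that we use from Assumption~\ref{ass:law}.

\begin{lemma}\label{lem:macro}
\leavevmode
\begin{enumerate}
\item For $y\in S$, $r>0$ and $\beta>0$,
\begin{equation}
\int\ee^{-\beta|v-y|^2/r^2}\mu_0(\dd v)
\le\ee^{C_\beta(1+r^2\langle y\rangle^2)}\mu_0(B(y,r)).
\label{eq:mass}
\end{equation}
\item For $0<t\le2T$, $x\in\R^d$ and $M=M(t,x)$,
\begin{gather}
(\gamma_{C_0tI_d}*\mu_0)(x)\le\ee^{CM}\rho(t,x),
\label{eq:macro-upper}\\
\int\frac{|x-y|^2}{t}\,\Pi(\dd y)\ge cM-C,\qquad\text{where }\
\Pi(\dd y)=\frac{p(0,y;t,x)}{\rho(t,x)}\,\mu_0(\dd y).
\label{eq:macro-lower}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R_0$ with $\mu_0(B_{R_0})\ge1/2$, and put $R_y=(1+R_0)\langle y\rangle$.
For $r\le R\le R_y$, the oscillation of $V$ on $B(y,R)$ is at most
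$CR\langle y\rangle$. Hence \eqref{eq:doubling} gives
\[
\mu_0(B(y,R))\le C(R/r)^C\ee^{CR\langle y\rangle}\mu_0(B(y,r)).
\]
Since $B(y,R_y)$ carries at least half of the total mass, the same bound holds
for all $r\le R$. Splitting the integral in \eqref{eq:mass} into annuli of width
$r$, we bound it by
\[
C\sum_{k\ge1}k^C\ee^{Ckr\langle y\rangle-\beta(k-1)^2}\mu_0(B(y,r)).
\]
Completing the square in $k$ proves \eqref{eq:mass}.

Let $y$ be a minimizer in \eqref{eq:scale}. By \eqref{eq:minimizer} and \ref{K1},
\[
\gamma_{C_0tI_d}(x-v)\le t^{-d/2}\ee^{CM}\ee^{-|v-y|^2/(4C_0t)},\qquad
\rho(t,x)\ge t^{-d/2}\ee^{-CM}\mu_0(B(y,\sqrt t)).
\]
Thus \eqref{eq:mass} with $r=\sqrt t$ gives \eqref{eq:macro-upper}.

Testing \eqref{eq:scale} with a point of $S$ nearest to $x$ shows that
\[
M\le C\bigl(1+\dist(x,S)^2/t+t\langle x\rangle^2\bigr).
\]
The integral in \eqref{eq:macro-lower} is at least $\dist(x,S)^2/t$. It remains
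to bound it below by $ct\langle x\rangle^2$ when $t\langle x\rangle^2$ is large.
In that case we may assume $\langle x\rangle^2\ge16K_{\mathrm{coer}}$. Put
$\delta=8K_{\mathrm{coer}}^{1/2}/\langle x\rangle$. For
$R\le\langle x\rangle/2$, apply \eqref{eq:coercive} to a cutoff $0\le f\le1$ that
equals $1$ on $B(x,R)$, is supported in $B(x,R+\delta)$ and satisfies
$|Df|\le2/\delta$. This gives
\[
\mu_0(B(x,R))\le\frac{4K_{\mathrm{coer}}(1+4\delta^{-2})}{\langle x\rangle^2}
\,\mu_0(B(x,R+\delta))\le\tfrac12\mu_0(B(x,R+\delta)).
\]
By iteration, $\mu_0(B(x,R))\le2^{1-R/\delta}\mu_0(B(x,2R))$ for
$R\le\langle x\rangle/4$. Use the upper Gaussian bound on $B(x,R)$ and the lower
one on $B(x,2R)$ to obtain
\[
\Pi(B(x,R))\le2C_0^2\exp\bigl(4C_0R^2/t-cR\langle x\rangle\bigr).
\]
Take $R=c't\langle x\rangle$ with a small constant $c'$. The right side is then
at most $1/2$ for large $t\langle x\rangle^2$. So the integral in
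\eqref{eq:macro-lower} is at least $R^2/(2t)=\tfrac12(c')^2t\langle x\rangle^2$.
\end{proof}

\subsection{Bridge energies and growth of the density}
\label{subsec:bridge}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Consider times $t=t_0>t_1>\dots>t_n=0$, with steps $U_i=[t_i,t_{i-1}]$ of length
$h_i$, and assume that $1/2\le h_{i+1}/h_i\le2$. Put $x_0=x$, and let $\E$ denote
expectation under the probability measure
\[
\frac1{\rho(t,x)}\prod_{i=1}^np(t_i,x_i;t_{i-1},x_{i-1})\,
\dd x_1\cdots\dd x_{n-1}\,\mu_0(\dd x_n).
\]
This is the law of $(X_{t_1},\dots,X_{t_n})$ given $X_t=x$, and $x_n$ has law
$\Pi$. Write $E_i=E_{U_i}(x_i,x_{i-1})$. The energy of the $i$th step is
$e_i=\E E_i\ge0$.

\smallskip\noindent\textbf{Total energy.}
By \eqref{eq:E} and the Cauchy--Schwarz inequality,
$\sum_iE_i\ge|x-x_n|^2/(C_0t)$. By \eqref{eq:E} again, the $i$th kernel
multiplied by $\ee^{E_i/2}$ is at most $C\gamma_{C_0h_iI_d}(x_{i-1}-x_i)$.
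Convolving these Gaussians, we get
\[
\exp\Bigl(\tfrac12\sum_ie_i\Bigr)\le\E\exp\Bigl(\tfrac12\sum_iE_i\Bigr)
\le C^n\,\frac{(\gamma_{C_0tI_d}*\mu_0)(x)}{\rho(t,x)} .
\]
With $M=M(t,x)$, Lemma~\ref{lem:macro} therefore gives
\begin{equation}
cM-C\le\sum_{i=1}^ne_i\le C(M+n).
\label{eq:total}
\end{equation}

\smallskip\noindent\textbf{Changing the sampling times.}
Take other times $t'=t_0'>\dots>t_n'=0$, with $t'\le4T$ and steps $U_i'$ of
length $h_i'$, and take another endpoint $x'$. Let $E_i'$ be defined like $E_i$,
with $U_i'$ in place of $U_i$ and $x'$ in place of $x_0$. The
Chapman--Kolmogorov identity for the new times says that
\[
\frac{\rho(t',x')}{\rho(t,x)}=\E\prod_{i=1}^n(h_i/h_i')^{d/2}\ee^{E_i-E_i'} .
\]
All $E_i'$ are integrable, by \eqref{eq:E} and \eqref{eq:total}. Jensen's
inequality gives
\begin{equation}
\log\frac{\rho(t',x')}{\rho(t,x)}
\ge\sum_{i=1}^n\Bigl(e_i-\E E_i'+\frac d2\log\frac{h_i}{h_i'}\Bigr).
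\label{eq:jensen}
\end{equation}
A step whose interval and endpoint are unchanged contributes zero.

\smallskip\noindent\textbf{Adjacent steps.}
Let $|i-k|=1$ and $H=h_i+h_k$, and suppose that $0<\varepsilon\le1/12$ and
$\omega_a(H)\le\varepsilon^2$. Move the common endpoint of $U_i$ and $U_k$ so
that $h_i'=h_i+\varepsilon H$ and $h_k'=h_k-\varepsilon H$, and change nothing
else. All four lengths are at least $H/4$, and the left side of
\eqref{eq:jensen} is zero. Lemma~\ref{lem:stretch} with $\eta=\varepsilon^2$
gives
\begin{align*}
e_i+e_k&\le(1+C_1\varepsilon^2)
\Bigl(\frac{h_ie_i}{h_i+\varepsilon H}+\frac{h_ke_k}{h_k-\varepsilon H}\Bigr)
+C\varepsilon^{-6}\\
&\le(1+C\varepsilon^2)(e_i+e_k)
-\varepsilon H\Bigl(\frac{e_i}{h_i}-\frac{e_k}{h_k}\Bigr)+C\varepsilon^{-6}.
\end{align*}
Divide by $\varepsilon H$, and repeat with $i$ and $k$ exchanged. With a
constant $C_2$ that does not depend on the sampling times,
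\begin{equation}
\Bigl|\frac{e_i}{h_i}-\frac{e_k}{h_k}\Bigr|
\le C_2\varepsilon\Bigl(\frac{e_i}{h_i}+\frac{e_k}{h_k}
+\frac1{\varepsilon^8H}\Bigr).
\label{eq:adjacent}
\end{equation}

\smallskip\noindent\textbf{The energy of the last step.}
Put $\varepsilon_0=\min\{1/24,(4C_2)^{-1},(2C_1)^{-1/2}\}$, and choose $n_0\ge4$
with $\omega_a(4T/n_0)\le\varepsilon_0^2$. Given $h\le t/n_0$, let $m\ge0$ be the
integer with $t/(2n_0)<2^mh\le t/n_0$. Going backward from $t$, take steps of
lengths $h,2h,\dots,2^mh$. Their sum is less than $t/2$. Divide the rest of
$[0,t]$ into $n_0$ equal steps. Adjacent lengths then differ by at most a factor
of $2$, and all lengths lie in $[h/2,t/n_0]$. In particular, $n\le2t/h$.

For $1\le i<n$, set
\[
H_i=h_i+h_{i+1},\qquad
\varepsilon_i=\sqrt{\omega_a(H_i)}+\varepsilon_0(h/H_i)^{1/8}\le2\varepsilon_0 .
\]
Apart from the last $n_0$ of them, the $H_i$ form a geometric progression with
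ratio $2$ in $[h,T]$. The square-root Dini condition therefore gives
\begin{equation}
\sum_{i=1}^{n-1}\varepsilon_i\le C .
\label{eq:dini}
\end{equation}
Let $w_i=e_i/h_i+\varepsilon_0^{-8}/h$ for $1\le i\le n$. Since
$\varepsilon_i^8H_i\ge\varepsilon_0^8h$, inequality \eqref{eq:adjacent} implies
\[
|w_i-w_{i+1}|\le C_2\varepsilon_i(w_i+w_{i+1}),\qquad C_2\varepsilon_i\le1/2 .
\]
Thus $|\log(w_{i+1}/w_i)|\le3C_2\varepsilon_i$, and by \eqref{eq:dini} all the
$w_i$ are uniformly comparable. In particular, $w_1$ is comparable to the mean
$t^{-1}\sum_ih_iw_i$. Multiply by $h=h_1$, and use \eqref{eq:total} with
$n\le2t/h$ and $h\le t$:
\begin{equation}
1+e_1\asymp1+\frac ht\sum_{i=1}^ne_i\asymp1+\frac h{\ell^2}.
\label{eq:last}
\end{equation}

\smallskip\noindent\textbf{Changing the last step.}
We now change only $(t_0,x_0)$ in \eqref{eq:jensen}. First take
$(t',x')=(t+h,x)$, which doubles the length of $U_1$. Lemma~\ref{lem:stretch},
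with $H=2h$ and $\eta=\varepsilon_0^2$, gives $E_1'\le\frac34E_1+C$. Hence
\[
\log\frac{\rho(t+h,x)}{\rho(t,x)}\ge\frac{e_1}4-C .
\]
Next take $|t'-t|\le h/2$ and $|x'-x|^2\le h$. Then \eqref{eq:E} gives
$E_1'\le C(1+E_1)$, and hence
\[
\log\frac{\rho(t',x')}{\rho(t,x)}\ge-C(1+e_1).
\]
By \eqref{eq:last}, these two bounds give \eqref{eq:forward} and
\eqref{eq:nearby}.
\end{proof}

\subsection{Identification of the model limits}
\label{subsec:limits}

Both remaining proofs use the same compactness argument. Suppose that
$r_j\to0$ and $a(t_j,x_j)\to a_*$, and that positive multiples $\rho_j$ of
$\rho(t_j+r_j^2s,x_j+r_jz)$ are locally uniformly bounded on an open set. By
\ref{K3}, a subsequence converges locally uniformly there to some $W\ge0$.
The function $\rho_j$ is a distributional solution of the forward equation with
covariance $a^j$ and drift $r_jb^j$. These coefficients converge locally
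uniformly to $a_*$ and $0$. Hence $W_s=\tfrac12a_*:D^2W$ in distributions, and
therefore classically.

\begin{proof}[Proof of Proposition~\ref{prop:initial}]
By \eqref{eq:mass} and \eqref{eq:initial-seq},
\begin{equation}
\sup_j\int\ee^{-\beta|v|^2}\theta_j(\dd v)<\infty\qquad\text{for every }\beta>0 .
\label{eq:theta}
\end{equation}
So the measures $\theta_j$ are vaguely precompact, and a subsequence defines an
initial tuple. Every vague limit $\theta$ has $\theta(\overline B_1)\ge1$.

Along a defining sequence, put $\rho_j(s,z)=r_j^dm_j^{-1}\rho(r_j^2s,y_j+r_jz)$.
By \ref{K1} and \eqref{eq:theta}, these functions are locally uniformly bounded
on $(0,\infty)\times\R^d$. Let $W$ be any subsequential limit. For $0<s\le1$, the
Chapman--Kolmogorov identity and the lower Gaussian bound give
$\int_{B_R}\rho_j(s,z)\,\dd z\le C_R\rho_j(2,0)$, which is bounded in $j$.
For $\varphi\in C_c^\infty(B_R)$, It\^o's formula then yields
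\[
\Bigl|\int\varphi\,\rho_j(s,\cdot)\,\dd z-\int\varphi\,\dd\theta_j\Bigr|
=\Bigl|\int_0^s\!\!\int\bigl(\tfrac12a^j:D^2\varphi+r_jb^j\cdot D\varphi\bigr)
\rho_j\,\dd z\,\dd s'\Bigr|\le C's ,
\]
with $C'$ independent of $j$ and $s$. Thus $W$ has initial trace $\theta$, and
\ref{W1} gives $W=W_{\mathbf T}$. This identifies every subsequential limit, and
shows that $W_{\mathbf T}$ is finite. It is positive because $\theta\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
We have $r_j^2\le T/M(t_j,x_j)\to0$. Pass to a subsequence along which
$(a,A,q)(t_j,x_j)\to(a_*,A_*,q_*)$, and put
$\rho_j(s,z)=\rho(t_j+r_j^2s,x_j+r_jz)/\rho(t_j,x_j)$. Since $r_j^2/t_j\to0$,
\eqref{eq:scale-var} gives
\[
\ell(t_j+r_j^2s,x_j+r_jz)/r_j\longrightarrow1
\quad\text{locally uniformly on }\R\times\R^d .
\]
Fix $B>0$, and let $|s|\le B/2$ and $|z|^2\le B$. Apply \eqref{eq:nearby} with
$h=Br_j^2$, once at $(t_j,x_j)$ and once at $(t_j+r_j^2s,x_j+r_jz)$. This shows
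that $|\log\rho_j(s,z)|\le C(1+B)$ for large $j$. A subsequence therefore
converges locally uniformly on $\R\times\R^d$ to a solution $W\ge0$ with
$W(0,0)=1$. By \ref{W2}, $W=W_{\lambda,a_*}$ for a probability measure $\lambda$.

It remains to locate the support of $\lambda$. Passing to the limit in
\eqref{eq:forward} and \eqref{eq:nearby}, we obtain for all $(s,z)$ and $h>0$
\[
W(s+h,z)\ge\ee^{ch-C}W(s,z),\qquad W(s-h/2,z)\ge\ee^{-Ch-C}W(s,z).
\]
These inequalities are preserved by translation and normalization. By
Lemma~\ref{lem:whole-line}\ref{item:translate}, they hold for
$W_{\delta_\zeta,a_*}$ whenever $\zeta\in\supp\lambda$. Letting $h\to\infty$
gives $c/2\le|\zeta|_{a_*}^2\le C$. Hence $\supp\lambda$ is a compact subset of
$\R^d\setminus\{0\}$.
\end{proof}

\section{Open problems}
\label{sec:open}

Beyond uniform continuity of $a$, the square-root Dini condition enters only in
\eqref{eq:dini}. Without it, \eqref{eq:adjacent} still compares adjacent steps,
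but we lose control of the energy per unit time across many scales. We do not
know whether Theorem~\ref{thm:main} then holds with the same scale $\ell$.

Proposition~\ref{prop:growth} and the errors in Proposition~\ref{prop:window} and
Lemma~\ref{lem:zero} are quantitative, but Lemma~\ref{lem:cylinder} rests on
compactness. The question raised in \cite{LZ} of a rate of convergence for the
short-interval gains is therefore not answered by this proof.

\appendix
\section{Whole-line model gains}
\label{app:whole-line}

The computations follow \cite[Appendix~B]{LZ}.

\begin{proof}[Proof of Lemma~\ref{lem:whole-line}]
Completing the square shows that the quotient in part~\ref{item:translate} is
$W_{\lambda_R,a_*}$, where $\lambda_R$ is the probability measure proportional to
$\ee^{-2R|\xi-\zeta|_{a_*}^2}\lambda(\dd\xi)$. For $\delta,B>0$ and $2R>B$,
\[
\int_{|\xi-\zeta|_{a_*}\ge\delta}\ee^{B|\xi-\zeta|_{a_*}^2}\lambda_R(\dd\xi)
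\le\frac{\ee^{-(2R-B)\delta^2}}
{\ee^{-R\delta^2/2}\,\lambda(\{|\xi-\zeta|_{a_*}<\delta/2\})}
\longrightarrow0\qquad\text{as }R\to\infty .
\]
For $(s,z)$ in a compact set, the integrand defining $W_{\lambda_R,a_*}$ is at
most $B\ee^{B|\xi-\zeta|_{a_*}^2}$ for some $B$, and it is continuous at
$\xi=\zeta$ uniformly in $(s,z)$. This proves part~\ref{item:translate}.

For part~\ref{item:symbol} we may allow complex $v$, by separating real and
imaginary parts. Fix $\zeta\in\supp\lambda$. Multiply by
$W_{\delta_\zeta,a_*}^{1/2}$ and take the unitary Fourier transform in $z$. This
is an isometry from $L^2(W_{\delta_\zeta,a_*})$ to unweighted $L^2$. If it sends
$v$ to $g(s,\xi)$, then it sends $Dv$ to $(\zeta+i\xi)g$. Hence it sends
$\Hs_{q_*}v$ to a matrix of norm $\mathsf n(\xi)|g|$, and $P_{A_*}v$ to
\[
f=-g_s+\bigl(\mathsf d(\xi)-2i\,\xi\tp A_*\zeta\bigr)g,
\]
where
\[
\mathsf n(\xi)=\xi\tp q_*\xi+\zeta\tp q_*\zeta,\qquad
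\mathsf d(\xi)=\xi\tp A_*\xi+\zeta\tp(a_*-A_*)\zeta .
\]
Condition (a) says exactly that $\mathsf n\le K\mathsf d$ on $\R^d$ for each
$\zeta\in\supp\lambda$.

Assume (a), and let $v\in\Dc(J)$ with $J=(s_1,s_2)$. For almost every $\xi$ we
have $g(s_2,\xi)=0$, and so
\[
\operatorname{Re}\int_Jf\bar g\,\dd s
=\tfrac12|g(s_1,\xi)|^2+\mathsf d(\xi)\int_J|g|^2\,\dd s .
\]
It follows that $\mathsf n(\xi)\|g(\cdot,\xi)\|_{L^2(J)}\le
K\|f(\cdot,\xi)\|_{L^2(J)}$. Squaring and integrating against
$\dd\xi\,\lambda(\dd\zeta)$ gives (b). Clearly (b) implies (c).

Assume (c), and let $v\in C_c^\infty(\R\times\R^d)$. For large $R$, the function
$v(s+R,z+2Ra_*\zeta)$ is supported in $\{s<0\}$. Apply (c) to it, translate back
and use part~\ref{item:translate}. This gives the inequality for $v$ on
$\R\times\R^d$ with the weight $W_{\delta_\zeta,a_*}$. By density and
Plancherel's theorem in $s$, we get
$\mathsf n(\xi)\le K|\mathsf d(\xi)+i\omega|$ for all $\xi\in\R^d$ and
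$\omega\in\R$. Thus $\mathsf n\le K|\mathsf d|$. If $\zeta=0$, then
$\mathsf d\ge0$. If $\zeta\ne0$, then $\mathsf n>0$, so $\mathsf d$ never
vanishes. Being positive for large $\xi$, it is positive everywhere. In both
cases $\mathsf n\le K\mathsf d$, which is (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronson}
D.~G. Aronson, Non-negative solutions of linear parabolic equations,
\emph{Ann. Scuola Norm. Sup. Pisa (3)} \textbf{22} (1968), 607--694;
addendum, \textbf{25} (1971), 221--228.

\bibitem{AS}
D.~G. Aronson and J.~Serrin, Local behavior of solutions of quasilinear
parabolic equations, \emph{Arch. Rational Mech. Anal.} \textbf{25} (1967),
81--122.

\bibitem{Conforti}
G.~Conforti, A second order equation for Schr\"odinger bridges with applications
to the hot gas experiment and entropic transportation cost,
\emph{Probab. Theory Related Fields} \textbf{174} (2019), 1--47.

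\bibitem{CT}
G.~Conforti and L.~Tamanini, A formula for the time derivative of the entropic
cost and applications, \emph{J. Funct. Anal.} \textbf{280} (2021), 108964.

\bibitem{CIL}
M.~G. Crandall, H.~Ishii and P.-L. Lions, User's guide to viscosity solutions of
second order partial differential equations, \emph{Bull. Amer. Math. Soc.}
\textbf{27} (1992), 1--67.

\bibitem{DeGiorgi}
E.~De~Giorgi, Sulla convergenza di alcune successioni d'integrali del tipo
dell'area, \emph{Rend. Mat. (6)} \textbf{8} (1975), 277--294.

\bibitem{Fleming}
W.~H. Fleming, Exit probabilities and optimal stochastic control,
\emph{Appl. Math. Optim.} \textbf{4} (1978), 329--346.

\bibitem{JOPZ}
Y.~Jia, D.~Ouyang, H.~Pham and X.~Y. Zhou, A zeroth-order deep learning method
for fully nonlinear parabolic partial differential equations with unknown
coefficients, arXiv:2606.24999 (2026).

\bibitem{LinZhang}
F.~Lin and Q.~S. Zhang, On ancient solutions of the heat equation,
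\emph{Comm. Pure Appl. Math.} \textbf{72} (2019), 2006--2028.

\bibitem{LZ}
J.~Long and Z.~Zhao, Optimal weighted $L^2$ Hessian estimates for parabolic
equations under general diffusion marginals, arXiv:2608.16119 (2026).

\bibitem{NS}
J.~R. Norris and D.~W. Stroock, Estimates on the fundamental solution to heat
flows with uniformly elliptic coefficients, \emph{Proc. London Math. Soc. (3)}
\textbf{62} (1991), 373--402.

\bibitem{SS}
J.~P. Solovej and W.~L. Spitzer, A new coherent states approach to semiclassics
which gives Scott's correction, \emph{Comm. Math. Phys.} \textbf{241} (2003),
383--420.

\bibitem{SV}
D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional Diffusion
Processes}, Springer, Berlin, 1979.

\bibitem{Wang}
F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension
to Neumann semigroup on nonconvex manifolds, \emph{Ann. Probab.} \textbf{39}
(2011), 1449--1467.

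\bibitem{Widder44}
D.~V. Widder, Positive temperatures on an infinite rod,
\emph{Trans. Amer. Math. Soc.} \textbf{55} (1944), 85--95.

\bibitem{Widder63}
D.~V. Widder, The role of the Appell transformation in the theory of heat
conduction, \emph{Trans. Amer. Math. Soc.} \textbf{109} (1963), 121--134.

\bibitem{ZL}
Z.~Zhao and J.~Long, Deep stochastic residual methods for fully nonlinear
parabolic equations, arXiv:2607.16730 (2026).

\end{thebibliography}
\end{document}
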